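# The homotopy Lie algebra of a hyperplane arrangement need not be finitely generated: a short proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Roos showed that the homotopy Lie algebra of the arrangement $xyz(x+y)(x+z)(y+z)=0$ is not finitely generated. He also found the Hilbert series, the global dimension and the generator degrees of the corresponding Ext-algebra. We obtain all of this, over any field, from the Poincaré–Birkhoff–Witt theorem and one long exact sequence. We also prove by hand his formula for an arrangement of eight planes with a transcendental Hilbert series.

## 0. Introduction

Let $\mathcal A$ be a finite set of hyperplanes through the origin of $\mathbf C^n$, and let $k$ be a field. The Orlik–Solomon algebra $OS_{\mathcal A}$ is the cohomology ring of the complement, with coefficients in $k$. In characteristic 0 its Yoneda algebra $\mathrm{Ext}^*_{OS_{\mathcal A}}(k,k)$ is the enveloping algebra of the *homotopy Lie algebra* of $\mathcal A$. Denham and Suciu [De-Su, Question 1.7] asked whether this Lie algebra can fail to be finitely presented, and whether its enveloping algebra can have an irrational Hilbert series. Roos [Ro] gave examples of both phenomena.

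His main theorem [Ro, Theorem 1.1] is our Theorem 2.1. His proof writes the ring as a trivial extension, applies a skew-commutative version of a theorem of Löfwall on extensions of Hopf algebras, and then uses the spectral sequence of that extension. The proof in sections 1 and 2 needs none of these tools: we simply produce a minimal resolution of $k$ over the Ext-algebra and read off the answer. Section 3, which is not needed for the main theorem, proves the irrationality theorem that is sketched in [Ro, section 4].

We use the following textbook facts about a connected graded algebra $\Lambda$ (cf. [Lem] and [Po-Po, Chapter 1]). The minimal free resolution of $k$ has terms $\Lambda\otimes \mathrm{Tor}_i^\Lambda(k,k)$, and its length is the global dimension of $\Lambda$. The spaces $\mathrm{Tor}_1$ and $\mathrm{Tor}_2$ give the minimal generators and relations of $\Lambda$. A non-negatively graded module $N$ with $\mathrm{Tor}_1^\Lambda(N,k)=0$ is free.

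## 1. The example with six planes

The algebra $OS_{\mathcal A}$ is the exterior algebra on symbols $e_H$, $H\in\mathcal A$, modulo the products $(e_{H_1}-e_{H_0})\cdots(e_{H_r}-e_{H_0})$ for all dependent families $H_0,\dots,H_r$ [Or-Te]. Only differences occur in these relations. Hence $OS_{\mathcal A}=R\otimes E(e)$, where $R$ is generated by the differences and $E(e)$ is an exterior algebra in one variable. In $\mathbf C^3$ any four planes are dependent, so that $R_3=0$. The remaining relations come from the triples of planes through a line.

Now take $\mathcal A=\{x,y,z,x+y,x+z,y+z\}$. There are three such triples, and they give the relations $a_ib_i=0$, where

$$a_1=e_y-e_z,\qquad a_2=e_z-e_x,\qquad a_3=e_x-e_y,$$

$$b_1=e_{y+z}-e_z,\qquad b_2=e_{x+z}-e_x,\qquad b_3=e_{x+y}-e_y.$$

These six elements span $R_1$, with the single linear relation $a_1+a_2+a_3=0$. Therefore

$$R=\frac{T}{(a_1+a_2+a_3,\ T_3)},\qquad\text{where}\quad T=\frac{E(a_1,b_1,a_2,b_2,a_3,b_3)}{(a_1b_1,\ a_2b_2,\ a_3b_3)}. \tag{1.1}$$

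For an algebra $R$ generated in degree 1, the dual of the multiplication is an inclusion $R_2^*\subset R_1^*\otimes R_1^*$. The quadratic dual is $R^!=k\langle R_1^*\rangle/(R_2^*)$. If $\alpha_i,\beta_i$ is the basis dual to $a_i,b_i$, then

$$U:=T^!=k\langle\alpha_1,\beta_1\rangle\otimes k\langle\alpha_2,\beta_2\rangle\otimes k\langle\alpha_3,\beta_3\rangle$$

is the enveloping algebra of a product of three free Lie algebras. Map this product to the one-dimensional Lie algebra by $\alpha_i\mapsto1$, $\beta_i\mapsto0$. Let $A\subset U$ be the enveloping algebra of the kernel. By Poincaré–Birkhoff–Witt, $U$ is a free left $A$-module and $k\otimes_AU=k[t]$, on which each $\alpha_i$ acts as $t$ and each $\beta_i$ as 0.

Over $F=k\langle\alpha,\beta\rangle$ the module $k$ has the free resolution $F\alpha\oplus F\beta\to F$. The tensor product of three copies is a free resolution of $k$ over $U$, hence also over $A$. Applying $k\otimes_A-$, we find that $\mathrm{Tor}^A(k,k)$ is the homology of

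$$\bigotimes_{i=1}^3\bigl(D\oplus k[t]\beta_i\bigr),\qquad D=\bigl(k[t]\alpha\xrightarrow{\ \alpha\mapsto t\ }k[t]\bigr). \tag{1.2}$$

Here the tensor product is over $k[t]$, and $\alpha$ and the $\beta_i$ have homological and internal degree 1.

Expand (1.2) into eight summands. Since $D$ resolves $k$, the complex $D^{\otimes r}$ has, for $r\ge1$, the same homology as $k\otimes_{k[t]} D^{\otimes(r-1)}$, whose differential is zero. So if $s^i$ stands for a class of bidegree $(i,i)$, the seven summands containing a factor $D$ contribute

$$(1+s)^2+3s(1+s)+3s^2=1+5s+7s^2 .$$

The eighth summand is

$$W=k[t]\,\beta_1\beta_2\beta_3 .$$

It lies in homological degree 3 and has one basis element in each internal degree $j\geq3$.

In particular $A$ has 5 generators, all of degree 1, and 7 relations, all quadratic. Its space of generators is $(a_1+a_2+a_3)^\perp=R_1^*$. Its quadratic relations are those of $U$ that involve only these generators, that is, $T_2^*\cap(R_1^*\otimes R_1^*)=R_2^*$. Thus $A=R^!$, and the minimal resolution of $k$ over $A$ is

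$$0\to A\otimes W\to A\otimes R_2^*\xrightarrow{\ \partial\ }A\otimes R_1^*\to A\to k\to0, \tag{1.3}$$

where $\partial$ sends $a\otimes\sum\xi\otimes\eta$ to $\sum a\xi\otimes\eta$.

## 2. From the quadratic dual to the Ext-algebra

For the moment let $R=k\oplus R_1\oplus R_2$ be any finite-dimensional graded algebra generated by $R_1$. Put $A=R^!$ and $B=\mathrm{Ext}^*_R(k,k)$, and write

$$P_R(x,y)=\sum_{i,j}\dim \mathrm{Ext}^{i,j}_R(k,k)\,x^iy^j,\qquad t=xy .$$

The presentation of $A$ gives an exact sequence

$$0\to K\to A\otimes R_2^*\xrightarrow{\ \partial\ }A\otimes R_1^*\to A\to k\to0,\qquad K=\ker\partial. \tag{2.1}$$

The algebra $B$ is the cohomology of the dual bar complex $\Omega=k\langle R_1^*\oplus R_2^*\rangle$ [Po-Po, Chapter 1]. All letters of $\Omega$ have cohomological degree 1. The differential is the graded derivation that vanishes on $R_1^*$ and is the inclusion $R_2^*\subset R_1^*\otimes R_1^*$ on $R_2^*$. In particular there is an algebra map $A\to B$.

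Sorting the non-empty words by their last letter gives an exact sequence of complexes of left $\Omega$-modules

$$0\to\Omega\otimes R_1^*\to\overline\Omega\to\Omega\otimes R_2^*\to0,$$

where a bar denotes the augmentation ideal. The connecting map sends the class of $\omega\otimes r$ to that of $\pm\,\omega\,dr$. Up to sign it is therefore $\partial_B=B\otimes_A\partial$, and the long exact sequence becomes an exact sequence of left $B$-modules

$$0\to\ker\partial_B\to B\otimes R_2^*\xrightarrow{\ \partial_B\ }B\otimes R_1^*\to\overline B\to\ker\partial_B\to0. \tag{2.2}$$

Compare this with (2.1). Exactness at $B\otimes R_1^*$ says precisely that $\mathrm{Tor}_1^A(B,k)=0$. Hence $B$ is a free right $A$-module, and

$$\ker\partial_B=B\otimes_AK. \tag{2.3}$$

The maps in (2.2) preserve bidegrees if an element of $K$ of internal degree $j$ is given bidegree $(j,j)$ at the left end and $(j-1,j)$ at the right end. Indeed, $R_2^*$ occurs on the left as a space of words of length two, and on the right as a space of letters.

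Return to the ring (1.1). By (1.3) we have $K=A\otimes W$, so $\ker\partial_B=B\otimes W$ is free and the last surjection in (2.2) splits. We obtain a free resolution

$$0\to B\otimes W\to B\otimes R_2^*\to B\otimes(R_1^*\oplus W')\to B\to k\to0, \tag{2.4}$$

where $W'\subset \overline B$ has one basis element in each bidegree $(j-1,j)$, $j\ge3$. The matrices of its maps have entries in $\overline B$, so it is minimal. Thus $B$ is minimally generated by $R_1^*\oplus W'$ and has global dimension 3. The Euler characteristic of (2.4) gives

$$\frac1{P_R(x,y)}=1-5t+7t^2-\Bigl(1+\frac1x\Bigr)\frac{t^3}{1-t}=\frac{(1-2t)^3-x^2y^3}{1-t}.$$

Finally, $R$ is a retract of $OS_{\mathcal A}$, so $B$ is a quotient of the Yoneda algebra of $OS_{\mathcal A}$. We have proved:

**THEOREM 2.1 (Roos).** *For $\mathcal A=\{x,y,z,x+y,x+z,y+z\}$, the Orlik–Solomon algebra is the tensor product of the ring $R$ in (1.1) and an exterior algebra in one variable. We have*

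$$P_R(x,y)=\frac{1-xy}{1-6xy+12x^2y^2-x^2y^3-8x^3y^3}. \tag{2.5}$$

*The algebra $\mathrm{Ext}^*_R(k,k)$ has global dimension 3. A minimal system of generators consists of five elements of degree 1 and exactly one element of each degree $\ge2$. Consequently the homotopy Lie algebra of $\mathcal A$ is not finitely generated.*

*Remark 2.2.* The resolution (2.4) also shows that $B$ has only the seven relations of $A$. So $B$ is the free product $R^!*k\langle w_2,w_3,\dots\rangle$, with $w_i$ of bidegree $(i,i+1)$.

*Remark 2.3.* Roos also writes (2.5) as $P_S/(1-xyP_S^M)$, where $S=E(x_1,x_2,x_3,x_5)/(x_2x_3,x_1x_5)$ and $M=S/(x_1+x_2,x_3x_5)$, and $P_S^M$ is the series of $\mathrm{Ext}_S(M,k)$. We have not needed $S$ or $M$, but the agreement is easy to check. Multiplication by $x_1+x_2$ identifies $M(-1)$ with the span of $x_1+x_2,\ x_1x_2,\ x_1x_3,\ x_2x_5$. The ideal defining $M$ is therefore $M(-1)\oplus k(-2)$, as Roos observes. Hence $P_S^M=1+tP_S^M+xy^2P_S$, and substituting $P_S=(1-2t)^{-2}$ gives (2.5).

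*Remark 2.4.* For general $R$, write $R(t),A(t),K(t)$ for the Hilbert series. Then (2.1) gives $K(t)/A(t)=R(-t)-1/A(t)$, while (2.2) and (2.3) give $1/P_R=R(-t)-(1+1/x)K(t)/A(t)$. Together they yield Löfwall's formula [Lö1]:

$$\frac1{P_R(x,y)}=\frac{1+1/x}{A(xy)}-\frac{R(-xy)}{x}. \tag{2.6}$$

## 3. An arrangement with a transcendental series

Roos's second example consists of the eight planes

$$X_1=x,\quad X_2=y,\quad X_3=y-x,\quad P=z-x,\quad Q=z+y,$$

$$Y_1=z-x+2y,\quad Y_2=z-2x+y,\quad Y_3=z .$$

Let $R$ now be the ring attached to it as at the start of section 1.

**THEOREM 3.1** (cf. [Ro, Theorem 4.1]). *Over any field,*

$$\frac1{R^!(t)}=\frac{(1-2t)^7}{(1-t)^7}\prod_{n\ge3}(1-t^n).$$

**COROLLARY 3.2.** *The series $P_R(x,y)$ and $P_R(x,1)$ are transcendental.*

PROOF OF COROLLARY 3.2. The infinite product is positive for $0<t<1$, and it is $O((1-t)^N)$ for every $N$ as $t\to1^-$. No non-zero algebraic function behaves in this way. Now apply (2.6). ∎

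PROOF OF THEOREM 3.1. Indices are read modulo 3, in $\{1,2,3\}$. The planes meet three at a time along seven lines, corresponding to the *triples*

$$\{X_1,X_2,X_3\},\qquad\{P,Y_i,X_{i+1}\},\qquad\{Q,Y_i,X_{i-1}\}.$$

Every other line of intersection lies on just two planes.

We use the standard presentation of the holonomy Lie algebra ([De-Su, section 1.3], [Lö3, section 3]). It gives $R^!=U(\mathfrak g)$, where $\mathfrak g$ has one generator for each plane. The sum of all eight generators is zero. If $F$ is the set of planes through a line of intersection, each member of $F$ commutes with the sum $\Sigma_F$ of the members. Written out, these last relations are

$$\begin{aligned}
c&:=[X_1,X_2]=[X_2,X_3]=[X_3,X_1],\\
p_i&:=[P,Y_i]=[Y_i,X_{i+1}]=[X_{i+1},P],\\
q_i&:=[Q,Y_i]=[Y_i,X_{i-1}]=[X_{i-1},Q],\\
0&\phantom{:}=[P,Q]=[X_i,Y_i]=[Y_i,Y_j].
\end{aligned}\tag{3.1}$$

They are preserved by the symmetry $P\leftrightarrow Q$, $i\mapsto-i$.

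1\) *The bracket of $c$, $p_i$ or $q_i$ with a generator outside its triple is a multiple of a single element $v$.*

The element $Y_{i+1}$ commutes with $Y_i$ and $X_{i+1}$, hence with $p_i$. Also $[Y_j,p_i]=[Y_i,p_j]$, because the $Y$'s commute. So $[Y_j,p_i]=0$ whenever $j\ne i$. It follows that

$$[X_i,p_i]=[X_i,[P,Y_i]]=[p_{i-1},Y_i]=0,\qquad [Y_i,c]=[Y_i,[X_i,X_{i+1}]]=[X_i,p_i]=0 .$$

Next,

$$[Q,p_i]=[Q,[P,Y_i]]=[P,q_i],\qquad [Q,p_i]=[Q,[X_{i+1},P]]=[P,q_{i-1}].$$

So the six elements $[Q,p_i]$, $[P,q_i]$ have a common value $v$. The sum $P+Y_i+X_{i+1}$ commutes with $p_i$, hence so does the sum of the other five generators. This gives $[X_{i-1},p_i]=-v$. Finally,

$$[P,c]=[P,[X_1,X_2]]=[X_2,p_3]-[X_1,p_1]=-v .$$

The remaining cases follow by symmetry.

2\) *The elements $v_n=(\mathrm{ad}\,P)^{n-3}v$, $n\ge3$, span an ideal $V$.*

Since $Y_{i-1}$ commutes with $X_{i-1}$ and $p_i$, it commutes with $v$. Since $X_i+Y_{i+1}$ commutes with $Q$ and $p_i$, it too commutes with $v$. Thus all the $X$'s and $Y$'s commute with $v$.

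If an element $u$ commutes with all the $X$'s and $Y$'s, then so does $[P,u]$, because $[X_{i+1},P]=-[Y_i,P]=[Y_i,X_{i+1}]$ commutes with $u$. For such a $u$ we also have $[Q,u]=-[P,u]$. The claim follows by induction.

3\) *In degrees $\ge2$, $\mathfrak g$ is the direct sum of $V$ and seven copies of the free Lie algebra on two generators.*

For a triple $F$, let $\mathfrak g_F'$ be the part of degree $\ge2$ of the subalgebra generated by $F$. We claim that $[H,\mathfrak g'_F]\subset V$ for each generator $H\notin F$. In degree 2 this is step 1. For $G\in F$ and $u\in\mathfrak g_F'$ we have

$$[H,[G,u]]=[[H,G],u]+[G,[H,u]].$$

By (3.1), $[H,G]$ is either zero or $\pm[H,H']$ with $H'\notin F$. So the claim follows by induction on the degree. Therefore $V+\sum_F\mathfrak g_F'$ is an ideal. It contains $\mathfrak g_2$, so it equals $\mathfrak g_{\ge2}$.

Killing the generators outside $F$ maps $\mathfrak g$ onto $L=\mathrm{Lie}(F)/(\Sigma_F)$, which is free on two generators. This map kills $V$ and the $\mathfrak g'_{F'}$ with $F'\ne F$. It carries $\mathfrak g'_F$ isomorphically onto $L_{\ge2}$, since the subalgebra generated by $F$ is generated by two members of $F$ and its central element $\Sigma_F$. So the sum is direct.

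4\) *No $v_n$ is zero.*

Let $E_{rs}$, $0\le r,s\le4$, be the $5\times5$ matrix units. Put

$$P\mapsto E_{00}-E_{01}-E_{02}-E_{03},\qquad Y_i\mapsto E_{ii},\qquad X_i\mapsto E_{0,i-1}+E_{i+1,4}+E_{04},$$

and send $Q$ to minus the sum of these seven matrices. Then the three expressions for $c$ in (3.1) all become $E_{04}$, the three for $p_i$ all become $-E_{0i}$, and $[X_i,Y_i]$ and $[Y_i,Y_j]$ become zero.

The relations involving $Q$ follow from these. Indeed, for $H\ne Q$ we have $\sum_{F\ni H}[H,\Sigma_F]=0$, and exactly one $F$ in this sum contains $Q$. The relations for $H=Q$ then follow from $\sum_{H\in F}[H,\Sigma_F]=0$.

We thus have a representation of $\mathfrak g$. In it $[P,E_{04}]=E_{04}$, so $v_n=-(\mathrm{ad}\,P)^{n-2}c$ is sent to $-E_{04}\neq0$.

To finish, apply Poincaré–Birkhoff–Witt: $1/R^!(t)=\prod_n(1-t^n)^{\dim\mathfrak g_n}$. Degree 1 contributes $(1-t)^7$, each of the seven copies of $L_{\ge2}$ contributes $(1-2t)/(1-t)^2$, and $V$ contributes $\prod_{n\ge3}(1-t^n)$. ∎

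## 4. Final remarks

Both examples and both theorems are due to Roos.

The algebra $A$ of section 1 is the Lie analogue of Stallings's group [St], the kernel of a map from a product of three free groups onto $\mathbf Z$. Lemaire [Lem] brought this example into the theory of graded algebras, and Roos traces his own example back to it in [Ro, section 7]. Matei and Suciu noticed that the group of the six-plane arrangement is the product of Stallings's group and $\mathbf Z$ (see [Pa-Su1]). The description (1.1) and the calculation (1.2) follow the pattern known for Bestvina–Brady groups [Be-Br], [Pa-Su2]. Lie algebras of this kind are studied in [Ko-Ma].

The sequence (2.2) belongs to the Löfwall–Roos theory of rings whose maximal ideal has cube zero ([Lö1], [Ro, section 2]), and no novelty is claimed for it. Roos uses a form of it together with the Milnor–Moore theorem, and for the six planes he deduces $\mathrm{Tor}_3^A(k,k)$ from the series (2.5), already known at that point. The simplification here comes from reversing that order: $\mathrm{Tor}^A(k,k)$ can be read off from (1.2), and since $K$ turns out to be free, (2.2) is already the minimal resolution.

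In section 3, the ideal $V$ and the cubic identities of step 1 were found by Roos. His sketch realizes $V$ by means of a 2-cocycle and a spectral sequence, and Löfwall [Lö3] describes the result as "(almost) proved". The matrices of step 4 replace that construction. The induction in step 3 is the decomposition argument of Papadima and Suciu [Pa-Su1] and Löfwall [Lö2], carried out modulo $V$.
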